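# Fisher information and the price of local privacy on an arbitrary domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, the squared $\ell^2$ risk of estimating a mean on an arbitrary compact set $K\subset\mathbb R^d$ when every sample is subject to $\varepsilon$-local differential privacy, a limit of $b$ bits, or both. The risk is governed by one explicit width of $K$, at all values of $\varepsilon$ and $b$. The lower bounds come from Fisher information and hold for fully interactive protocols. They are attained by a non-interactive mechanism. For unrestricted distributions the result holds once the effective sample size is at least $d^2$. For unbiased estimators, and in a modified form for distributions of bounded density, it holds at every sample size. In these settings, privacy at level $\varepsilon\ge1$ is equivalent to $\varepsilon/\log 2$ bits of communication on every domain. We also show that the Fisher information method is tight, at every sample size, around every symmetric distribution of finite support.

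## I. Introduction

In local differential privacy, each of $n$ users randomizes a sample before anyone else sees it, and a parameter $\varepsilon$ limits how much the released message may depend on the sample. In communication-constrained estimation, the message is instead limited to $b$ bits. The basic task in both models is to estimate a mean. Histograms, marginals, covariance matrices and stochastic gradients are all instances of it, and they differ only in the set $K$ in which the data lie.

Barnes, Chen and Özgür [1] bounded the Fisher information of a privatized sample in terms of the tail of the score, following the treatment of communication constraints in [2]. Their bounds grow exponentially, quadratically or linearly in $\varepsilon$ when the score has finite variance, is sub-exponential or is sub-Gaussian. They give optimal rates in three models, each matched by a mechanism designed for that model. This leaves the general question open: which property of the data determines the cost of privacy, and does Fisher information always detect it?

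In this paper we answer this question for mean estimation. Put
$$k=\min\{\lceil e^\varepsilon\rceil,2^b\},\qquad N=n\min\{1,\varepsilon^2\}.$$
Call a symmetric random vector $S\in\mathbb R^d$ **$k$-admissible** if
$$\Pr\big(|\langle u,S\rangle|>t\big)\le\frac1{kt^2}\qquad\text{for all unit vectors }u\text{ and all }t\ge1. \tag{1}$$
With $h_K(s)=\max_{x\in K}\langle s,x\rangle$, define
$$\omega_k(K)=\sup\{\mathbb E\,h_K(S):S\text{ is }k\text{-admissible}\}. \tag{2}$$
We show that the minimax risk over all distributions on $K$ is of order $\omega_k(K)^2/N$ whenever $N\ge d^2$. The constants do not depend on $K$, $d$, $n$, $\varepsilon$ or $b$. The three tail conditions of [1] are three sufficient conditions for (1). The whole of (1) is needed: for sparse unit vectors it produces a logarithmic factor that a variance bound misses.

Sharp rates at all privacy levels were previously known for particular domains, notably the simplex, the cube and the ball [3]–[7]. For the simplex and the ball, Chen, Kairouz and Özgür [8] showed that the stricter of the two constraints decides the rate. The works [9], [10] show that private messages can be compressed. Our equivalence also contains the converse: the accuracy of any $b$-bit scheme can be matched privately at $\varepsilon=b\log2$.

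Results for general domains concern the regime $\varepsilon=O(1)$. They treat constant accuracy [11], non-interactive protocols in the maximum norm [12], and unbiased mechanisms [13]. For general models, there are characterizations for scalar functionals [14], [15], asymptotic efficiency theories [16], [17], and bounds that lose a factor depending on the size of the model [18].

Our contributions are as follows.

- We characterize the risk on every compact $K$, for all $\varepsilon$ and $b$, against fully interactive protocols (Theorem 1). The equivalence of privacy and communication follows (Corollary 1).
- We give a formula valid at every sample size, with no dependence on dimension, for distributions of bounded density (Theorem 2).
- We prove a converse to the method of [1]. Around any symmetric distribution of finite support, the Fisher information bound for the best submodel is the minimax risk, up to an absolute constant (Theorem 3).
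- We compute the risk at all privacy levels for sparse binary vectors, $\ell^p$ balls and marginals, and for sparse unit vectors over a wide range of levels (Corollary 2).

One case is not settled here: biased estimation over all distributions on $K$ when $N<d^2$. Theorems 1 and 2 then give upper and lower bounds that need not match.

### A. Preliminaries

We write $|\cdot|$ for the Euclidean norm, and logarithms are natural. The relations $\lesssim$ and $\asymp$ hide absolute constants unless stated otherwise.

Users hold i.i.d. samples $X_1,\dots,X_n\sim P$ and have public and private randomness. They write on a public blackboard in any number of rounds, and the public randomness and the board determine who writes next. The transcript $Z$ consists of the public randomness and the board.

An **$(\varepsilon,b)$-protocol** satisfies two conditions.

- Changing one user's input changes the probability of any event of $Z$ by a factor of at most $e^\varepsilon$.
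- Each user writes at most $b$ bits in total.

Here $\varepsilon>0$ and $b\ge1$. Either parameter, but not both, may be infinite, so $2\le k<\infty$.

We use two standard properties of such protocols (see [1], [2]).

**(P1)** Given the inputs, the density of $Z$ has the form $\prod_i p_{i,z}(x_i)$, with $p_{i,z}(x)\le e^\varepsilon p_{i,z}(x')$. Hence independent inputs remain independent given $Z$. The posterior density of each input with respect to its prior lies in $[e^{-\varepsilon},e^\varepsilon]$.

**(P2)** If all randomness and all inputs other than $X_i$ are fixed, then $Z$ is a function of $X_i$ with at most $2^b$ values.

For a class $\mathcal P$ of distributions, let
$$R(\mathcal P)=\inf\ \sup_{P\in\mathcal P}\mathbb E\,|\hat\theta(Z)-\mathbb E_PX|^2,$$
where the infimum is over $(\varepsilon,b)$-protocols and estimators. We write $R(K)$ when $\mathcal P$ contains all distributions on $K$, and $R^{\rm unb}(K)$ when in addition $\hat\theta$ must be unbiased. For a distribution $\mu$, let $\mathcal P_\mu=\{P:P\le2\mu\}$.

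Integrating (1) gives
$$\mathbb E\big(|\langle u,S\rangle|-t\big)_+\le\frac1{kt}\qquad(t\ge1). \tag{3}$$
In particular $\mathbb E|\langle u,S\rangle|\le3/2$. Averaging over a Gaussian direction then gives $\mathbb E|S|\le2\sqrt d$, so $\omega_k(K)$ is finite. Since $S$ is symmetric, $\omega_k$ is translation invariant.

We also need a truncated width:
$$\omega_{k,N}(K)=\sup\Big\{\mathbb E\,h_K(S):S\text{ is }k\text{-admissible and }\operatorname{Tr}\big[(\mathbb E SS^T)^{1/2}\big]\le\sqrt N\Big\}.$$
If $S$ is $k$-admissible, then $S/\sqrt2$ is $2k$-admissible. Hence
$$\omega_k/\sqrt2\le\omega_{2k}\le\omega_k, \tag{4}$$
and the same holds for $\omega_{k,N}$.

## II. Upper Bounds on Fisher Information

Consider a smooth parametric model for the inputs with bounded score $\zeta$. Let $\zeta_i$ be the score of user $i$, and let $I_Z$ be the Fisher information matrix of the transcript. The inputs may have latent coordinates that the protocol ignores. The following identity is from [1], [2].

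**Lemma 1.** $\operatorname{Tr}I_Z=\sum_{i=1}^n\mathbb E\,|\mathbb E[\zeta_i\mid Z]|^2$.

*Proof.* The score of $Z$ is $\sum_i\mathbb E[\zeta_i\mid Z]$. For $i\ne j$, (P1) gives $\mathbb E\langle\mathbb E[\zeta_i|Z],\mathbb E[\zeta_j|Z]\rangle=\mathbb E\langle\zeta_i,\zeta_j\rangle=0$. ∎

A single tail condition controls both constraints.

**Proposition 1.** Suppose that $\mathbb E(|\langle u,\zeta\rangle|-t)_+\le2/(kt)$ for all unit $u$ and all $t\ge1$. Then every $(\varepsilon,b)$-protocol has $\operatorname{Tr}I_Z\le20N$.

*Proof.* Fix $i$ and a transcript. Let $g$ be the posterior density of the $i$th input. Then $\mathbb E[\zeta_i|Z]=\mathbb E[\zeta g]$, and we let $u$ be the direction of this vector.

If $\varepsilon<1$, then $|g-1|\le e^\varepsilon-1\le1.72\varepsilon$. Since $\mathbb E\zeta=0$ and $\mathbb E|\langle u,\zeta\rangle|\le2$, we get $|\mathbb E[\zeta g]|^2\le12\varepsilon^2$.

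If $\varepsilon\ge1$ and $k=\lceil e^\varepsilon\rceil$, then $g\le k$ and $\mathbb Eg=1$. Therefore
$$|\mathbb E[\zeta g]|\le1+k\,\mathbb E(|\langle u,\zeta\rangle|-1)_+\le3.$$

In the remaining case, $\varepsilon\ge1$ and $k=2^b$. Condition also on all randomness and all other inputs. This can only increase the $i$th term of Lemma 1. By (P2), we are then conditioning on a partition of the input space into at most $k$ cells. For a cell $A$ of probability $p>0$, take $t=\max\{1,(kp)^{-1/2}\}$ to get
$$|\mathbb E[\zeta\mathbf 1_A]|\le tp+\frac2{kt}\le p+3\sqrt{p/k}.$$
The cell contributes $|\mathbb E[\zeta\mathbf 1_A]|^2/p\le2p+18/k$. These contributions sum to at most $20$. ∎

Rescaling the score recovers the bounds of [1] and [2], up to constants.

| Condition on $\langle u,\zeta\rangle$ | Bound on $\operatorname{Tr}I_Z/N$ |
|---|---|
| variance at most $I_0$ | $I_0k$ |
| sub-exponential with parameter $\sigma$ | $\sigma^2\log^2k$ |
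| sub-Gaussian with parameter $\sigma$ | $\sigma^2\log k$ |

### A. A curved submodel

To convert Proposition 1 into a risk bound, we need a submodel with a prescribed score. Linear perturbations of a density stay positive only on a small parameter set, which costs factors depending on the dimension. We use a periodic perturbation instead.

Let $(S,X)$ be a random pair with $S$ symmetric and $X\in K$. Suppose that $S^T\Gamma S\le1$ almost surely for some positive definite $\Gamma$. Put
$$A(s)=\tfrac12e^{(s^T\Gamma s-1)/2},\qquad w_\xi(s)=A(s)\cos\langle\xi,s\rangle.$$
For $\xi\in\mathbb R^d$, let $\pi_\xi$ have density
$$1+A(S)\sin\langle\xi,S\rangle \tag{5}$$
with respect to the law of $(S,X)$.

The perturbation in (5) is odd in $S$ and bounded by $1/2$, so $\pi_\xi$ is a probability distribution. Its $X$-marginal lies in $\mathcal P_\mu$, where $\mu$ is the law of $X$. The gradient of (5) in $\xi$ is $Sw_\xi(S)$. Hence the score satisfies $|\langle u,\zeta\rangle|\le|\langle u,S\rangle|$ for every $u$.

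The next bound is the van Trees inequality [19] for this model, written in the form of a score attack [20].

**Proposition 2.** Suppose that $\hat\theta(Z)$ has mean squared error at most $\alpha^2$ under every $\pi_\xi$. Let $J=\sup_\xi\operatorname{Tr}I_Z(\xi)$. Then
$$\mathbb E\langle S,X\rangle\le2\sqrt e\,\alpha\Big(\sqrt J+\sqrt{\operatorname{Tr}\Gamma^{-1}}\Big).$$
If $\hat\theta$ is unbiased, the term $\sqrt{\operatorname{Tr}\Gamma^{-1}}$ can be omitted.

*Proof.* Let $\theta(\xi)=\mathbb E_\xi X$ and $\psi(\xi)=\mathbb E_\xi\hat\theta$. Both are bounded with bounded derivatives, because the same is true of (5).

Draw $\xi\sim\mathcal N(0,\Gamma)$. The average of $\cos\langle\xi,s\rangle$ is $e^{-s^T\Gamma s/2}$, so the average of $w_\xi(s)$ is $1/(2\sqrt e)$ for every $s$. Since $\operatorname{div}\theta(\xi)=\mathbb E[\langle S,X\rangle w_\xi(S)]$, it follows that
$$\mathbb E\operatorname{div}\theta(\xi)=\frac{\mathbb E\langle S,X\rangle}{2\sqrt e}.$$
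The score of $Z$ has mean zero, so the Cauchy–Schwarz inequality gives
$$\operatorname{div}\psi(\xi)=\mathbb E_\xi\Big\langle\hat\theta-\theta(\xi),\sum_i\mathbb E_\xi[\zeta_i|Z]\Big\rangle\le\alpha\sqrt J.$$
Finally, $|\theta-\psi|\le\alpha$ everywhere, and Gaussian integration by parts gives
$$\mathbb E\operatorname{div}(\theta-\psi)=\mathbb E\langle\Gamma^{-1}\xi,\theta-\psi\rangle\le\alpha\sqrt{\operatorname{Tr}\Gamma^{-1}}.$$
This last term vanishes if $\hat\theta$ is unbiased. ∎

## III. A Matching Mechanism

The dual of (1) is a way of representing data points by unit vectors. Let $G\subset\mathbb R^d$ be finite. A **dictionary** is a finite family of triples $(\nu_a,u_a,t_a)$, where $\nu$ is a probability vector, $|u_a|=1$ and $t_a\ge1$. A map $v:G\to\mathbb R^d$ is **representable with cost $c:G\to\mathbb R$** if there are a dictionary and coefficients $f_a(x)$ such that, for all $x\in G$,
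$$v(x)=\sum_a\nu_af_a(x)u_a,\qquad|f_a(x)|\le kt_a,\qquad\sum_a\nu_at_a|f_a(x)|\le c(x). \tag{6}$$

The following argument is a change of density, in the tradition of Pisier's factorization through weak $L^p$ spaces [21].

**Proposition 3.** Let $\mu$ be a distribution of full support on $G$, and let $\delta\ge0$ and $\rho>0$. At least one of the following holds.

(a) We can write $x=\rho(v(x)+\beta(x))$ on $G$, where $v$ is representable with cost $1$ and $\mathbb E_\mu\beta\beta^T\preceq\delta^2I$.

(b) There is a $k$-admissible $S$ with $\mathbb Eh_{G\cup-G}(S)\ge\rho/4$ and $\delta\operatorname{Tr}[(\mathbb ESS^T)^{1/2}]\le1$.

*Proof.* Let $\mathcal C$ be the set of pairs $(v+\beta,c)$ such that $v$ is representable with cost $c$ and $\mathbb E_\mu\beta\beta^T\preceq\delta^2I$. Two dictionaries can be concatenated with weights summing to one, so $\mathcal C$ is convex. It lies in a finite-dimensional space and contains $(0,0)$.

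Suppose that (a) fails. Then the pair $(x\mapsto x/\rho,\,1)$ is not in $\mathcal C$. Hence there is a nonzero pair $(y,\lambda)$ such that, on all of $\mathcal C$,
$$\sum_x\langle y(x),v(x)+\beta(x)\rangle-\sum_x\lambda(x)c(x)\ \le\ \gamma:=\frac1\rho\sum_x\langle y(x),x\rangle-\sum_x\lambda(x). \tag{7}$$
Costs can be increased freely, so $\lambda\ge0$. Testing at $(0,0)$ gives $\gamma\ge0$.

Now test (7) with $\beta=0$ and a dictionary consisting of one triple $(1,u,t)$. Take $f(x)=kt\operatorname{sign}\langle u,y(x)\rangle$ when $|\langle u,y(x)\rangle|>\lambda(x)t$, and $f(x)=0$ otherwise. Take $c=t|f|$. This gives
$$kt\sum_x\big(|\langle u,y(x)\rangle|-\lambda(x)t\big)_+\le\gamma\qquad(|u|=1,\ t\ge1). \tag{8}$$
Testing with $v=0$ and $c=0$, and using the duality between the operator and nuclear norms, gives
$$\delta\operatorname{Tr}\Big[\Big(\sum_x\frac{y(x)y(x)^T}{\mu(x)}\Big)^{1/2}\Big]\le\gamma. \tag{9}$$

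If $\gamma$ and $\lambda$ both vanished, (8) would force $y=0$. We may therefore normalize so that $\gamma+\sum_x\lambda(x)=1$. Then $\gamma\le1$, $\sum_x\lambda(x)\le1$ and $\sum_x\langle y(x),x\rangle=\rho$.

Choose a distribution $P\ge(\lambda+\mu)/2$ on $G$. Let $X\sim P$, let $\eta$ be an independent uniform sign, and put
$$S=\frac{\eta\,y(X)}{4P(X)}.$$
By (8), and since $2P\ge\lambda$,
$$\Pr(|\langle u,S\rangle|>t)\le\frac1{2t}\sum_x\big(|\langle u,y(x)\rangle|-2P(x)t\big)_+\le\frac1{2kt^2}.$$
So $S$ is $k$-admissible. Also $\mathbb ESS^T\preceq\sum_xy(x)y(x)^T/\mu(x)$, so (9) gives the trace condition. Finally,
$$\mathbb Eh_{G\cup-G}(S)\ge\mathbb E\langle S,\eta X\rangle=\rho/4.\qquad∎$$

A representable map can be transmitted with bounded variance under both constraints at once. The construction combines random-sign hashing [22] with a shared Poisson process [23].

**Proposition 4.** Let $v$ be representable with cost $1$. There is a one-message $(\varepsilon,b)$-protocol for one user, with output $V$, such that for all $x\in G$,
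$$\mathbb E[V\mid x]=v(x),\qquad\mathbb E[|V|^2\mid x]\le\frac{800}{\min\{1,\varepsilon^2\}}.$$

*Proof.* Let $m=\lfloor k/2\rfloor$, so that $1/3\le m/k\le1/2$.

*Public randomness.* There are $m$ cells. Independently for each cell and each index $a$, place in the cell a $\mathrm{Poisson}(\nu_at_a^2)$ number of items of type $a$. Give each item an independent uniform sign $\sigma$. Let $U_j$ be the sum of $\sigma u_a/t_a$ over the items in cell $j$. Then $\mathbb E|U_j|^2=\sum_a\nu_a=1$.

*Encoding.* The user marks each item of type $a$ independently with probability $|f_a(x)|/(kt_a)$, which is at most $1$ by (6). The number of marked items is Poisson with mean
$$\Lambda=\frac mk\sum_a\nu_at_a|f_a(x)|\le\frac12.$$
If exactly one item is marked, the user accepts it with probability $e^{\Lambda-1/2}$. The symbol is then $(j,\sigma\operatorname{sign}f_a(x))$, where $j$, $\sigma$ and $a$ are the cell, sign and type of that item. In every other case, the symbol is drawn uniformly from $[m]\times\{\pm1\}$.

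The user keeps this symbol with probability
$$\kappa=\frac{e^\varepsilon-1}{e^\varepsilon-1+2m},$$
with $\kappa=1$ if $\varepsilon=\infty$. Otherwise the user replaces it by a uniform symbol. This last step is randomized response on $2m\le2^b$ symbols, so both constraints hold. Since $2m\le e^\varepsilon+1$, we have $\kappa\ge(1-e^{-\varepsilon})/2\ge\min\{1,\varepsilon\}/4$.

*Decoding.* On receiving $(j,\tau)$, let $W=\tau U_j$.

A uniform symbol contributes mean zero and second moment at most $1$. An item of type $a$ is accepted and kept with probability
$$\kappa e^{-1/2}\frac mk\nu_at_a|f_a(x)|.$$
On this event, $W$ is $\operatorname{sign}(f_a(x))u_a/t_a$ plus the signed sum of the unmarked items of the cell. By Poisson thinning, the unmarked items are independent of the marked ones. Their sum therefore has mean zero and second moment at most $1$.

Consequently $\mathbb EW=\kappa e^{-1/2}(m/k)v(x)$. The acceptance probability is at most $\Lambda\le1/2$, so $\mathbb E|W|^2\le\frac12\cdot2+1=2$. Take $V=e^{1/2}kW/(m\kappa)$. Its second moment is at most $288e/\min\{1,\varepsilon^2\}$. ∎

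## IV. Minimax Risk

**Theorem 1.** Let $K\subset\mathbb R^d$ be compact. For all $n$, $\varepsilon$ and $b$,
$$R^{\rm unb}(K)\asymp\frac{\omega_k(K)^2}N.$$
If $N\ge d^2$, then also
$$R(K)\asymp\frac{\omega_k(K)^2}N.$$

**Theorem 2.** Let $K\subset\mathbb R^d$ be compact. For all $n$, $\varepsilon$ and $b$,
$$\sup_\mu R(\mathcal P_\mu)\asymp\frac{\omega_{k,N}(K)^2}N,$$
where the supremum is over distributions $\mu$ on $K$.

In both theorems, the upper bound is attained by averaging the decoded messages of a non-interactive protocol.

*Proof of the lower bounds.* Let $S$ be $k$-admissible. Suppose that $\Gamma$ is positive definite and that $a=(S^T\Gamma S)^{1/2}$ has $\mathbb Ea\le2$.

Reweight the law of $S$ by $(1+a)/\mathbb E(1+a)$, and under the new law put $S'=S/(1+a)$. Then $S'$ is symmetric and $S'^T\Gamma S'\le1$. By homogeneity,
$$\mathbb Eh_K(S')=\frac{\mathbb Eh_K(S)}{\mathbb E(1+a)}\ge\frac13\mathbb Eh_K(S).$$
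Moreover $S'$ satisfies (3), because
$$\mathbb E(|\langle u,S'\rangle|-t)_+=\frac{\mathbb E(|\langle u,S\rangle|-t(1+a))_+}{\mathbb E(1+a)}\le\frac1{kt}.$$

Let $X$ be a measurable choice of a point of $K$ maximizing $\langle S',x\rangle$, and form the submodel (5) from $(S',X)$. Its density is at most $3/2$ and its score is dominated by $S'$. Proposition 1 therefore gives $J\le20N$. By Proposition 2, an estimator with risk $\alpha^2$ on this submodel satisfies
$$\mathbb Eh_K(S)\le6\sqrt e\,\alpha\Big(\sqrt{20N}+\sqrt{\operatorname{Tr}\Gamma^{-1}}\Big), \tag{10}$$
without the last term if it is unbiased.

For Theorem 1, take $\Gamma=I/d$. Then $\mathbb Ea\le2$ because $\mathbb E|S|\le2\sqrt d$, and $\operatorname{Tr}\Gamma^{-1}=d^2$.

For Theorem 2, let $M=(\mathbb ESS^T)^{1/2}+\eta I$ and $\Gamma=M^{-1}/\operatorname{Tr}M$. Then $\mathbb Ea^2\le1$, and $\operatorname{Tr}\Gamma^{-1}=(\operatorname{Tr}M)^2\le2N$ for small $\eta>0$. The submodel lies in $\mathcal P_\mu$, where $\mu$ is the law of $X$.

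In each case, take the supremum over $S$ in (10). ∎

*Proof of the upper bounds.* We may assume that $K$ has more than one point, so that both widths are positive. Fix $x_0\in K$. Choose a finite symmetric set $G$ with
$$K-K\subset\operatorname{conv}G\subset2\operatorname{conv}(K-K).$$
Each user first rounds $X_i-x_0$ to a random point of $G$ with conditional mean $X_i-x_0$. For symmetric $S$ we have $\mathbb Eh_G(S)\le4\,\mathbb Eh_K(S)$.

For Theorem 1, apply Proposition 3 with $\delta=0$, the uniform distribution on $G$, and $\rho=17\omega_k(K)$. Alternative (b) would give $\mathbb Eh_K(S)\ge\rho/16>\omega_k(K)$, which is impossible. Hence $x=\rho v(x)$ on $G$. Run Proposition 4 independently for each user, and put
$$\hat\theta=x_0+\frac\rho n\sum_iV_i.$$
This estimator is unbiased, and its variance is at most $800\rho^2/N$.

For Theorem 2, fix $\mu$. Let $\mu'$ be the average of the uniform distribution on $G$ and the law of a rounded sample from $\mu$. Apply Proposition 3 with $\mu'$, $\delta=N^{-1/2}$ and $\rho=17\omega_{k,N}(K)$. Again (b) is impossible, and we use the same estimator. If $P\in\mathcal P_\mu$, the law $P'$ of a rounded sample satisfies $P'\le4\mu'$. The squared bias is therefore
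$$\rho^2|\mathbb E_{P'}\beta|^2\le4\rho^2/N,$$
and the variance bound is unchanged. ∎

**Remark 1.** The exponent in the condition $N\ge d^2$ cannot be lowered. For $K=\{e_1,\dots,e_d\}$, $\varepsilon=1$ and $b=\infty$, Corollary 2 below gives $\omega_k^2\asymp d$. A biased estimator achieves risk $O(\sqrt{(\log d)/n})$ [24], which is much smaller than $d/n$ when $n\ll d^2/\log d$.

Theorem 2 takes the worst reference distribution. The Fisher information method is also tight for each symmetric one separately. Let $\mu$ be symmetric with finite support, and let $S$ be an odd map from its support to $\mathbb R^d$. With $X\sim\mu$, define
$$\mathcal I(S)=\sup\mathbb E\,|\mathbb E[S(X)\mid Z]|^2,\qquad T(S)=\inf\{\operatorname{Tr}\Gamma^{-1}:\Gamma\succ0,\ S(X)^T\Gamma S(X)\le1\text{ a.s.}\}.$$
The supremum is over $(\varepsilon,b)$-protocols for one user. Thus $\mathcal I(S)$ is the largest trace of the Fisher information in one released sample from a model with score $S$. The quantity $T(S)$ plays the role of the information in the prior.

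**Theorem 3.** For every such $\mu$ and all $n$, $\varepsilon$ and $b$,
$$R(\mathcal P_\mu)\asymp\sup_{S\ne0}\frac{(\mathbb E\langle S(X),X\rangle)^2}{n\,\mathcal I(S)+T(S)}.$$
The upper bound is attained by averaging the outputs of $n$ independent copies of a one-user protocol.

The proof is in the Appendix. This is a counterpart, under information constraints, of the near-optimality of linear estimators on hyperrectangles [25].

## V. Applications

We first compare the two constraints. Let $R_{\varepsilon,b}$ denote any one of $R^{\rm unb}(K)$, $\sup_\mu R(\mathcal P_\mu)$, or $R(K)$. In the last case assume $N\ge d^2$.

**Corollary 1 (privacy and communication).** For every compact $K$,
$$R_{\varepsilon,b}\asymp\max\{R_{\varepsilon,\infty},R_{\infty,b}\},\qquad\text{and}\qquad R_{\varepsilon,\infty}\asymp R_{\infty,\lceil\varepsilon/\log2\rceil}\quad\text{for }\varepsilon\ge1.$$
Interaction improves none of these risks by more than an absolute constant.

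*Proof.* Removing a constraint cannot increase the risk. Conversely, one of the two relaxed problems has the same $N$ as the joint problem, and the same $k$ up to a factor of two. When $\varepsilon\ge1$, the two problems in the second statement also have the same $N$, and the same $k$ up to a factor of two. Apply (4) and Theorems 1 and 2. ∎

The worst case over $\mu$ is essential here. A rare event can be reported exactly with one bit, but it cannot be reported exactly under privacy.

Next we evaluate the width. By Theorem 1, dividing each expression below by $N$ gives the corresponding risk.

**Corollary 2 (examples).**

(i) *Sparse binary vectors.* If $K=\{x\in\{0,1\}^d:\sum_ix_i\le s\}$ with $1\le s\le d$, then
$$\omega_k^2\asymp s+\frac{sd}k+\frac{s^2\log(ed/s)}{\log k}.$$

(ii) *$\ell^p$ balls.* If $K$ is the unit ball of $\ell^p$ with $1<p<2$, then, with constants depending on $p$,
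$$\omega_k^2\asymp1+\frac dk+\frac{d^{2-2/p}}{\log k}.$$

(iii) *Marginals.* Let $K$ consist of the vectors $(\prod_{i\in A}z_i)_{|A|=r}$ for $z\in\{\pm1\}^D$, where $1\le r\le D$. Thus $d=\binom Dr$. With constants depending on $r$,
$$\omega_k^2\asymp\frac{d^2}{\min\{\log k,D\}^r}.$$

(iv) *Sparse unit vectors.* Let $K$ consist of the vectors of norm at most one with at most $s$ nonzero entries, where $s\ge2$. If $\log^2s\le k\le d/s$, then
$$\omega_k^2\asymp\frac{d\log s}k.$$

Part (i) is the analogue of the sparse Bernoulli model of [1], with a hard sparsity constraint and arbitrary dependence between coordinates. The exponential and linear regimes of [1] both appear. Here the whole range of $\varepsilon$ is covered, and no interaction is used.

Part (iii) shows that the risk can decay as any integer power $\varepsilon^{-r}$.

In part (iv), a score with covariance at most $I/k$ certifies only $d/k$. The additional factor $\log s$ comes from using (1) at many values of $t$ simultaneously.

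## VI. Proof of Corollary 2

We use two elementary tools.

**Averaging.** Let $\mathcal U$ be a finite family of unit vectors. Suppose that every point of a set $K'$ equals $\lambda$ times the average of a subfamily containing at least a fraction $1/k$ of $\mathcal U$. Then
$$h_{K'}(S)\le\lambda\Big(1+\frac k{|\mathcal U|}\sum_{u\in\mathcal U}(|\langle u,S\rangle|-1)_+\Big),$$
so (3) gives $\omega_k(K')\le2\lambda$.

**Moments.** Let $q=2+\log k$. If $X$ is symmetric and $\|\langle u,X\rangle\|_{L^q}\le\lambda$ for all unit $u$, then $X/(e\lambda)$ is $k$-admissible, by Markov's inequality.

### A. Sparse binary vectors

Let $H_s(S)$ be the sum of the $s$ largest values of $|S_i|$. This is the support function of the sign vectors with $s$ nonzero entries, and it dominates $h_K(S)$.

For $t\ge1$, (3) gives $\mathbb EH_s(S)\le st+d/(kt)$. Taking $t=\max\{1,\sqrt{d/(sk)}\}$ yields
$$\mathbb EH_s(S)\le s+2\sqrt{sd/k}.$$
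Let $L=\log(2ed/s)$. If $\log k\le L$, this proves the upper bound.

Otherwise, let $j=\min\{s,\lfloor(\log k)/L\rfloor\}$. Let $\mathcal U$ consist of the vectors with exactly $j$ nonzero entries, each equal to $\pm j^{-1/2}$. A sign vector with $s$ nonzero entries is $s/\sqrt j$ times the average of the members of $\mathcal U$ that agree with it in sign on their support. These members form a fraction
$$\frac{\binom sj}{2^j\binom dj}\ge e^{-jL}\ge\frac1k$$
of $\mathcal U$. Averaging gives $\mathbb EH_s(S)\le2s/\sqrt j$. In all cases,
$$\mathbb EH_s(S)\lesssim\sqrt s+\sqrt{sd/k}+s\sqrt{\log(ed/s)/\log k}. \tag{11}$$

For the lower bound, take $s$ disjoint blocks of $\ell=\lfloor d/s\rfloor$ coordinates. Let $X$ have one uniformly placed, uniformly signed unit entry in each block, independently across blocks. Then $\mathbb Eh_K(X)=s/2$.

The vector $X/\sqrt s$ is admissible because it has norm one. The vector $X\sqrt{\ell/k}$ is admissible by Chebyshev's inequality. These give the first two terms.

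For the third term, the moment generating function of one block at $v\in\mathbb R^\ell$ satisfies
$$\frac1\ell\sum_i\cosh v_i\le1+\frac{\cosh|v|-1}\ell\le\exp\Big(\frac{2|v|^2}{\log2\ell}\Big).$$
To check the last step when $|v|\ge\frac12\log2\ell$, bound the middle expression by $e^{|v|}$. Otherwise use $\cosh|v|-1\le|v|^2e^{|v|}/2$. So $X$ is sub-Gaussian with variance proxy $4/\log2\ell$. The moment tool then applies with $\lambda\lesssim\sqrt{\log k/\log2\ell}$, and it gives the third term.

### B. $\ell^p$ balls

The ball contains the set in (i) with $s=1$, and it contains $d^{-1/p}\{0,1\}^d$. This proves the lower bound.

Let $p'>2$ be the conjugate exponent. Sorting the entries of $S$ by magnitude and grouping them dyadically gives
$$h_K(S)=\|S\|_{p'}\le\sum_{s=1,2,4,\ldots\le d}s^{1/p'-1}H_s(S).$$
Now apply (11). The first two terms of (11) produce convergent geometric series. The sum of the third terms is $O_p(d^{1/p'}/\sqrt{\log k})$.

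### C. Marginals

Let $X$ be the vector generated by a uniform $z$, multiplied by an independent uniform sign. Since $0\in\operatorname{conv}K$, we have $h_K\ge0$, and hence $\mathbb Eh_K(X)\ge d/2$.

Hypercontractivity states that a polynomial of degree $r$ in uniform signs has $L^q$ norm at most $(q-1)^{r/2}$ times its $L^2$ norm, for $q\ge2$ [26, Theorem 9.21]. The moment tool therefore gives $\omega_k\gtrsim d/(\log k)^{r/2}$. Also $X/\sqrt d$ is admissible, so $\omega_k\gtrsim\sqrt d\asymp d/D^{r/2}$.

For the upper bound, let $j=\min\{D,\lfloor\log_2k\rfloor\}$. If $j<r$, then $k<2^r$, and the bound $\mathbb Eh_K(S)\le\sum_i\mathbb E|S_i|\le2d$ suffices.

Otherwise, index $\mathcal U$ by a $j$-element set $B\subset[D]$ and signs $z\in\{\pm1\}^B$. The corresponding unit vector has entries $\binom jr^{-1/2}\prod_{i\in A}z_i$ for $A\subset B$, and zeros elsewhere. A point of $K$ is $d\binom jr^{-1/2}$ times the average of the members consistent with it. These form a fraction $2^{-j}\ge1/k$ of $\mathcal U$. Averaging, together with $\binom jr\ge(j/r)^r$, completes the proof.

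### D. Sparse unit vectors

Let $t_0=\sqrt{d/(sk)}\ge1$ and $t_1=\sqrt{d/k}$. Splitting the coordinates by magnitude gives
$$h_K(S)\le t_0\sqrt s+\Big(\sum_iS_i^2\mathbf 1\{t_0<|S_i|\le t_1\}\Big)^{1/2}+\sum_i|S_i|\mathbf 1\{|S_i|>t_1\}.$$
By (1), the first sum has expectation at most $d(1+\log s)/k$, and the second has expectation at most $2d/(kt_1)$. This proves the upper bound.

For the lower bound, choose $\sigma$ uniformly among the $L=1+\lfloor\log_2s\rfloor$ powers of two in $[1,s]$. Given $\sigma$, let the $X_i$ be independent. Each equals $\pm\sigma^{-1/2}$ with probability $\sigma/(2d)$ for each sign, and equals zero otherwise. A binomial variable with integer mean has that mean as a median, so $\mathbb Eh_K(X)\ge1/2$.

Fix a unit vector $u$ and $\theta>0$. Use a union bound for the coordinates with $u_i^2>\sigma\theta^2$, and a fourth-moment bound for the others. This gives
$$\Pr(|\langle u,X\rangle|>\theta\mid\sigma)\le\frac\sigma d\,\#\{i:u_i^2>\sigma\theta^2\}+\frac1{\theta^4}\Big(\frac3{d^2}+\sum_{i:\,u_i^2\le\sigma\theta^2}\frac{u_i^4}{d\sigma}\Big).$$
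For each $i$ with $u_i\ne0$, the sums over powers of two satisfy
$$\sum_{\sigma<u_i^2/\theta^2}\sigma\le\frac{2u_i^2}{\theta^2},\qquad\sum_{\sigma\ge u_i^2/\theta^2}\frac1\sigma\le\frac{2\theta^2}{u_i^2}.$$
Averaging over $\sigma$ therefore yields
$$\Pr(|\langle u,X\rangle|>\theta)\le\frac4{Ld\theta^2}+\frac3{d^2\theta^4}.$$

Put $\lambda^2=8k/(Ld)$ and $\theta=\lambda t$ with $t\ge1$. Since $L^2\le9\log^2s\le9k$, the right side is at most $(\frac12+\frac{27}{64})/(kt^2)$. Hence $X/\lambda$ is $k$-admissible, and $\omega_k^2\ge Ld/(32k)$. ∎

## Appendix

### A. Proof of Theorem 3

Let $\rho^2$ denote the supremum in the theorem. The case $\mu=\delta_0$ is trivial, so assume $\rho>0$.

*Lower bound.* Fix an odd $S$ and a matrix $\Gamma$ feasible for $T(S)$. Form the submodel (5) from $(S(X),X)$, and let $P_\xi\ge\mu/2$ be its $X$-marginal.

Fix $\xi$ and a user $i$. Draw the other users' inputs from $P_\xi$, and make these inputs and those users' private randomness public. By (P1) and (P2), the result is an $(\varepsilon,b)$-protocol $Q$ for one user. Write $Q(y|x)$ for the density of its transcript, and put $w(x)=w_\xi(S(x))$. The $i$th term of Lemma 1 is at most
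$$\int\frac{\big|\sum_x\mu(x)S(x)w(x)Q(y|x)\big|^2}{\sum_xP_\xi(x)Q(y|x)}\,dy\le2\int\frac{\big|\sum_x\mu(x)S(x)w(x)Q(y|x)\big|^2}{\sum_x\mu(x)Q(y|x)}\,dy. \tag{12}$$

Let $Q'$ run $Q$ on $x$ with probability $(1+w(x))/2$, and on $-x$ otherwise. This is again an $(\varepsilon,b)$-protocol. Since $\mu$ and $w$ are even and $S$ is odd,
$$\sum_x\mu(x)Q'(y|x)=\sum_x\mu(x)Q(y|x),\qquad\sum_x\mu(x)S(x)Q'(y|x)=\sum_x\mu(x)S(x)w(x)Q(y|x).$$
The right side of (12) is therefore at most $2\mathcal I(S)$, and so $J\le2n\mathcal I(S)$. Apply Proposition 2, replacing $S$ by $-S$ if necessary, and optimize over $\Gamma$ and $S$. This gives $R(\mathcal P_\mu)\gtrsim\rho^2$.

*Upper bound.* Work in the finite-dimensional space of odd maps from the support of $\mu$ to $\mathbb R^d$, with inner product $\mathbb E\langle S(X),v(X)\rangle$.

Let $\mathcal V$ consist of the odd maps $v(x)=\mathbb E[V\mid X=x]$, where $V$ is the output of a one-user $(\varepsilon,b)$-protocol and $\mathbb E|V|^2\le1$ under $\mu$. Public randomization makes $\mathcal V$ convex, and it is symmetric.

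The support function of $\mathcal V$ at $S$ is at least $\sqrt{\mathcal I(S)}$. To see this, take $V$ proportional to $\mathbb E[S(X)\mid Z]$. Then draw a public uniform sign $\eta$, run the protocol on $\eta x$, and output $\eta V$. This makes the conditional mean odd, and it changes neither $\mathbb E|V|^2$ nor $\mathbb E\langle S(X),V\rangle$.

Let $\mathcal B$ consist of the odd maps $\beta$ with $\mathbb E|\langle u,\beta(X)\rangle|\le1$ for all unit $u$. It is the polar of the compact set of maps $\varphi(x)u$, where $\varphi$ is odd, $|\varphi|\le1$ and $|u|=1$. If its support function at $S$ equals $B$, the bipolar theorem gives
$$S(x)=\sum_lc_l\varphi_l(x)u_l,\qquad c_l\ge0,\quad\sum_lc_l=B.$$
Put $M=B\sum_lc_lu_lu_l^T$. The Cauchy–Schwarz inequality gives $S(x)S(x)^T\preceq M$ for every $x$. Taking $\Gamma=(M+\eta I)^{-1}$ and letting $\eta\downarrow0$ shows that $T(S)\le\operatorname{Tr}M=B^2$.

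The support function of $\sqrt n\,\mathcal V+\mathcal B$ at $S$ is thus at least
$$\sqrt{n\mathcal I(S)+T(S)}\ge\mathbb E\langle S(X),X\rangle/\rho.$$
So the map $x\mapsto x/\rho$ lies in the closure of this convex set. The origin is an interior point of the set, and hence
$$x=2\rho\big(\sqrt n\,v(x)+\beta(x)\big)\qquad\text{for some }v\in\mathcal V,\ \beta\in\mathcal B.$$
Let each user run an independent copy of the protocol for $v$, and put $\hat\theta=2\rho n^{-1/2}\sum_iV_i$. Under any $P\le2\mu$, the variance is at most $8\rho^2$ and the bias has norm at most $4\rho$. Therefore $R(\mathcal P_\mu)\le24\rho^2$. ∎
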